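\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\Cands}{\mathsf{Cands}}
\newcommand{\Final}{\mathsf{Final}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\bjoin}{\mathsf{join}}
\newcommand{\bsplit}{\mathsf{split}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\yield}{\mathsf{yield}}
\newcommand{\with}{\mathbin{\triangleleft}}

\title{Earliest query answering with a reversible union}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A streaming query evaluator is \emph{earliest} if it reports or forgets each
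node of a document at the first moment when the rest of the stream can no longer
change the status of that node. Gienieczko, Mu\~noz, Murlak, and Paperman proved
that every unary query in monadic second-order logic (MSO) has an earliest
evaluator with constant update time, constant enumeration delay, and memory
linear in the current depth plus the number of undecided nodes. We give a
simpler proof. Undecided nodes are kept in a fixed number of sets, which are
merged at an opening tag by a union that can be inverted at the matching closing
tag. The stack then holds no pointers to these sets, and so the logs, timestamps,
and invalidation mechanism of the original proof are not needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Large XML and JSON documents are often queried while they are being read, one
tag at a time. Whether a node is selected may depend on tags that come much
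later, so an evaluator has to carry a set of undecided nodes, called
\emph{candidates}. \textbf{Earliest query answering}~\cite{GNT09} asks that a
candidate be reported or dropped as soon as all continuations of the stream
agree on it.

A single tag can affect arbitrarily many candidates. Gienieczko, Mu\~noz,
Murlak, and Paperman~\cite{GMMP26} showed that \textbf{constant time per tag} is
nevertheless enough for every unary MSO query. They sort the candidates into
boundedly many groups whose members behave alike for the time being. Groups
merge when the stream enters a subtree and must be separated when it leaves. To
separate them, their \emph{multistack} logs pointers to the places where lists
were concatenated. If a merged group is decided inside the subtree, these
pointers become stale, possibly at arbitrarily many levels. The most delicate
part of their proof is a system of timestamped invalidation events that deals
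with this.

\paragraph{Our contribution}
We prove the same theorem with \textbf{an algorithm in which no stale pointer can
arise}. We represent sets so that the two arguments of a union can be read off
from its result. The entire data structure is the rule
\[
(u,S)\oplus(v,T)=(u,[v,S,T]),
\]
read from left to right at opening tags and from right to left at closing tags.
The stack records only the names of the groups that were merged. A decided group
is overwritten by the empty set, and then there is nothing left to separate.
Correctness is one induction, and the space bound holds because each candidate
is stored once and no other node is stored at all.

The plan of grouping candidates by a finite summary comes from~\cite{GMMP26},
and the rule above is the pennant union used by Leiserson and
Schardl~\cite{LS10}, without its size restriction. What we add is the
observation that this rule can replace the multistack. The only result that we
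use without proof is the classical translation of MSO into tree automata.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the model and states the theorem.
Section~\ref{sec:boolean} shows how to recognize that the verdict of an
automaton is forced. Section~\ref{sec:unary} gives the algorithm and its
analysis in terms of an interface for sets, which Section~\ref{sec:ds}
implements. Sections~\ref{sec:related} and~\ref{sec:concl} discuss earlier work
and conclude.

\section{Preliminaries and Problem statement}\label{sec:prelim}

The problem and the cost model are those of~\cite{GMMP26}.

\paragraph{Forests and their encodings}
Forests are ordered, unranked, and labeled over a finite alphabet. A nonempty
forest has the form $a(G)\cdot H$, where $a$ labels the first root, $G$ is the
forest below that root, and $H$ is the forest to its right. We encode forests by
\emph{opening tags} $a\langle$ and a \emph{closing tag} $\rangle$:
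\[
\enc(\varepsilon)=\varepsilon,\qquad
\enc(a(G)\cdot H)=a\langle\,\enc(G)\,\rangle\,\enc(H).
\]
Encodings are called \emph{well-nested words}, and their initial sequences of
tags are called \emph{prefixes}. The \emph{nodes} of a prefix $w$ are the
positions of its opening tags, and $\dep(w)$ counts the opening tags that are
unmatched. The last unmatched one is the \emph{current node}. At depth $0$ the
current node is a \emph{virtual root}, labeled $\$$, which lies above the whole
forest and is not counted among the nodes.

\paragraph{Automata model}
We use deterministic stepwise automata~\cite{CNT04}. Such an automaton over an
alphabet $\Gamma$ consists of a finite set $Q$ of states, a map
$\iota\colon\Gamma\cup\{\$\}\to Q$, a binary operation $*$ on $Q$, and a set
$\Final\subseteq Q$. A \emph{configuration} is a nonempty word over $Q$. The
automaton starts in the configuration $\iota(\$)$ and reads tags by the rules
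\[
s\,p\ \xrightarrow{\ c\langle\ }\ s\,p\,\iota(c),
\qquad
s\,p\,q\ \xrightarrow{\ \rangle\ }\ s\,(p*q)
\qquad(s\in Q^*,\ p,q\in Q).
\]
A well-nested word reads and changes only the last state: it leads from $q$ to
some $r\in Q$, and then also from $sq$ to $sr$ for every $s$. The \emph{verdict}
of a state is $\top$ if the state is final and $\bot$ otherwise. A forest is
accepted if its encoding leads from $\iota(\$)$ to a final state.

The theorem of Thatcher and Wright~\cite{TW68}, applied to first-child
next-sibling encodings, says the following. From an MSO sentence $\psi$ one can
compute a finite set $P$, an element $\init\in P$, a subset $P_\top\subseteq P$,
and a map $\delta\colon\Gamma\times P\times P\to P$ such that $F\models\psi$ iff
$\delta(F)\in P_\top$, where $\delta(\varepsilon)=\init$ and
$\delta(c(G)\cdot H)=\delta(c,\delta(G),\delta(H))$.

For completeness we recall the passage to stepwise form. Extend $\delta$
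arbitrarily to the label $\$$, let $Q=(\Gamma\cup\{\$\})\times P^P$, and put
\[
\iota(c)=(c,\mathrm{id}),\qquad
(c,g)*(c',g')=\bigl(c,\ r\mapsto g(\delta(c',g'(\init),r))\bigr).
\]
Define $g_\varepsilon=\mathrm{id}$ and
$g_{c(G)\cdot H}(r)=\delta(c,\delta(G),g_H(r))$. By induction on $F$, we have
$g_F(\init)=\delta(F)$, and $\enc(F)$ leads from $(c,g)$ to $(c,g\circ g_F)$. So
if $(c,g)$ is declared final when $g(\init)\in P_\top$, the automaton accepts
exactly the models of $\psi$. We will not look inside the states again.

\paragraph{Unary MSO queries}
Let $\varphi(x)$ be an MSO formula over the alphabet $\Sigma$. A node $v$ is an
\emph{answer} in $F$ if $F,v\models\varphi(x)$. Let
$\Gamma=\Sigma\cup\{\check a\mid a\in\Sigma\}$. For a node $v$ of a prefix $w$,
let $w^v$ be $w$ with the label $a$ of $v$ replaced by the \emph{marked} label
$\check a$. Translating the sentence ``some marked node satisfies $\varphi$ when
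marks are ignored'' gives a stepwise automaton $\mathcal A$ that accepts
$\enc(F)^v$ iff $v$ is an answer in $F$. We fix $\mathcal A$ from now on. The
input stream itself is always unmarked.

\paragraph{Earliest query answering}
Consider all forests over $\Sigma$ whose encodings begin with $w$. A node of $w$
is a \emph{definite answer} for $w$ if it is an answer in all of them, a
\emph{definite nonanswer} if it is an answer in none, and a \emph{candidate}
otherwise. A definite node keeps its status when $w$ is extended. We write
$\Cands(w)$ for the set of candidates. An algorithm is \emph{earliest} if it
prints each definite answer, and discards each definite nonanswer, upon reading
the shortest prefix for which that node is definite. Nodes that are still
candidates after the last tag are decided when the end of the stream is
announced.

\paragraph{Model of computation}
We work on a unit-cost RAM whose registers have logarithmic length and can hold
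a position or an address. As in~\cite{GMMP26}, memory is garbage collected: the
space in use is the number of registers reachable from the variables of the
program, including its call stack.

\paragraph{Streaming enumeration}
Each call to $\yield$ returns the next tag, or $\mathsf{end}$ if none is left.
It is followed by an \emph{update phase} and then by an \emph{enumeration
phase}, in which answers are printed. Over the whole run, each answer must be
printed exactly once. The \emph{update time} bounds the length of an update
phase. The \emph{delay} bounds the time spent in an enumeration phase before the
first output, between consecutive outputs, and after the last output.
\emph{Instantaneous space} is measured at the end of each enumeration phase.

\begin{theorem}[Main result of~\cite{GMMP26}]\label{thm:main}
There are a computable function $f$ and an earliest streaming enumeration
algorithm that, given an MSO formula $\varphi(x)$ and a stream of $\enc(F)$,
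prints the answers to $\varphi$ in $F$ with
\begin{itemize}
\item update time $f(\varphi)$,
\item constant delay, and
\item instantaneous space $O\bigl(|\Cands(w)|+f(\varphi)\cdot(\dep(w)+1)\bigr)$
after each prefix~$w$.
\end{itemize}
\end{theorem}

The delay and the constant hidden in the $O$ do not depend on $\varphi$. The
term $+1$ counts the virtual root and is left implicit in~\cite{GMMP26}. It
matters only at depth $0$, where the query still has to be stored.

\section{Warmup: Boolean queries}\label{sec:boolean}

We first follow a single run of $\mathcal A$ and ask which verdicts are still
possible. Let $D$ be the finite set of functions $Q\to 2^{\{\bot,\top\}}$, which
we call \emph{forecasts}. For $s\in Q^*$ define $\alpha_s\in D$ by letting
$\alpha_s(q)$ be the set of verdicts of the one-state configurations that can be
reached from $sq$ by reading \emph{unmarked} tags.

\begin{lemma}\label{lem:down}
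From $\mathcal A$ one can compute $\alpha_\varepsilon$ and a map
$\down\colon D\times Q\to D$ such that $\alpha_{sp}=\down(\alpha_s,p)$ for all
$s\in Q^*$ and $p\in Q$.
\end{lemma}

\begin{proof}
Write $q\leadsto r$ if some unmarked well-nested word leads from $q$ to $r$. The
nonempty well-nested words are the words $z\,a\langle\,z'\,\rangle$ with $z,z'$
well-nested. Hence $\leadsto$ is the least reflexive relation such that
$q\leadsto r$ and $\iota(a)\leadsto r'$, with $a\in\Sigma$, imply
$q\leadsto r*r'$. It can be computed by saturation, and $\alpha_\varepsilon(q)$
consists of the verdicts of the states $r$ with $q\leadsto r$.

Cut an unmarked run from $spq$ to a one-state configuration at the first moment
when the configuration is shorter than $spq$. Up to that moment the run reads a
well-nested word and a closing tag, so it arrives at $s\,(p*r)$ for some $r$
with $q\leadsto r$. Conversely, every such configuration is reachable from
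$spq$. We can therefore take
\[
\down(\alpha,p)(q)=\bigcup_{r\,:\,q\leadsto r}\alpha(p*r).\qedhere
\]
\end{proof}

If a prefix $u$, marked or not, leads from $\iota(\$)$ to the configuration
$sp$, its \emph{type} is $\type(u)=(\alpha_s,p)$. Put
$\out(\alpha,p)=\alpha(p)$. Then $\out(\type(u))$ is the set of verdicts
obtained by completing $u$ with unmarked tags.

Suppose that $\type(u)=(\alpha,p)$, that $c\in\Gamma$, and that $z$ is a
well-nested word leading from $\iota(c)$ to $p'$. The transition rules and
Lemma~\ref{lem:down} give
\begin{align}
\type(u\,c\langle\,z)&=(\down(\alpha,p),\ p'),\label{eq:open}\\
\type(u\,c\langle\,z\,\rangle)&=(\alpha,\ p*p').\label{eq:close}
\end{align}
This settles Boolean queries: maintain the type of the current prefix with a
stack, and stop when $\out$ returns a singleton.

\section{Unary queries}\label{sec:unary}

A node $v$ of an unmarked prefix $w$ is a definite answer, a definite nonanswer,
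or a candidate according to whether $\out(\type(w^v))$ is $\{\top\}$,
$\{\bot\}$, or $\{\bot,\top\}$. We therefore have to follow $\type(w^v)$ for all
candidates $v$ at once.

Call a node of $w$ \emph{inner} if it is the current node or one of its
descendants, and \emph{outer} otherwise. By~\eqref{eq:open}, marking an inner
node can change only the state in $\type(w)$, and marking an outer node can
change only the forecast. This is also true at depth $0$, where all nodes are
inner and the forecast is always $\alpha_\varepsilon$. Let $\key_w(v)$ be the
state in $\type(w^v)$ if $v$ is inner, and the forecast in $\type(w^v)$ if $v$
is outer. Keys range over the finite disjoint union $K=Q\sqcup D$. Writing
$(\alpha,p)\with q=(\alpha,q)$ for $q\in Q$ and
$(\alpha,p)\with\beta=(\beta,p)$ for $\beta\in D$, we have
\begin{equation}\label{eq:key}
\type(w^v)=\type(w)\with\key_w(v).
\end{equation}

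\begin{lemma}\label{lem:keys}
Let $w$, $w'=w\,a\langle\,z$, and $w''=w'\,\rangle$ be unmarked prefixes, with
$z$ well-nested. Let $\type(w)=(\alpha,p)$, and let $p'$ be the state in
$\type(w')$.
\begin{itemize}
\item[(a)] A node with key $k$ in $w$ has key $\down((\alpha,p)\with k)$ in
$w'$. If $z=\varepsilon$, the one new node of $w'$ has key $\iota(\check a)$.
\item[(b)] A node with key $\beta\in D$ in $w$ has key $\beta$ in $w''$. A node
with key $q\in Q$ in $w$ has key $q*p'$ in $w''$. A node with key $q\in Q$ in
$w'$ has key $p*q$ in $w''$.
\end{itemize}
\end{lemma}

\begin{proof}
A node $v$ of $w$ is outer in $w'$, and it is inner in $w''$ iff it is inner in
$w$. For such a node, apply \eqref{eq:open} and~\eqref{eq:close} with $u=w^v$,
whose type is given by~\eqref{eq:key}. Every other node of $w'$ is inner in both
$w'$ and $w''$. For such a node, apply the same equations with $u=w$ and with
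the mark placed in $a\langle\,z$.
\end{proof}

By (a), nodes with different keys may get the same key at an opening tag. By
(b), their old keys are needed again at the matching closing tag. This is why we
want a union that can be undone.

\subsection{Data structure}\label{ssec:bags}

A \emph{bag} is an immutable value that represents a finite set of nodes.
Different bags may represent the same set, but there is only one empty bag,
$\emptyset$. The next lemma is proved in Section~\ref{sec:ds}.

\begin{lemma}\label{lem:bags}
Bags can be implemented so that the following hold.
\begin{itemize}
\item Creating $\emptyset$ or a singleton $\{v\}$, and testing emptiness, take
constant time.
\item For pairwise disjoint bags, $\bjoin(X_1,\dots,X_m)$ returns a bag
representing their union in time $O(m+1)$.
\item If $Z=\bjoin(X_1,\dots,X_m)$, where $m\geq1$ and all $X_i$ are nonempty,
then $\bsplit(Z,m)$ returns $(X_1,\dots,X_m)$ in time $O(m)$.
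\item A bag with $n$ elements reaches $O(n+1)$ registers, and its elements can
be printed without repetition and with constant delay.
\end{itemize}
\end{lemma}

Note that $\bsplit$ returns the original bags, and not just bags with the same
elements. Those that came from an earlier $\bjoin$ can thus be split in turn.

\subsection{Algorithm}\label{ssec:algorithm}

Algorithm~\ref{alg:main} keeps the candidates in one global table $B$, with a
bag $B[k]$ for each $k\in K$. It calls \textsc{Visit} once for the virtual root
and once for each node. In an assignment to the whole table, the right-hand side
is evaluated first, and entries that are not listed become $\emptyset$. The
scratch variables $C$ and $Z$ are cleared after use, and $x$ is a global counter
giving the position of the last tag read. All other variables are local and
range over finite sets that depend only on $\mathcal A$. In particular, $N_\beta$
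is a list of distinct keys and contains no bags.

\begin{algorithm}[ht]
\caption{Earliest evaluation of a unary query.}\label{alg:main}
\small
\begin{algorithmic}[1]
\State $B[k]\gets\emptyset$ for all $k\in K$
\State \textsc{Visit}$(\alpha_\varepsilon,\iota(\$))$
\State print the elements of $\bjoin(B[q]:q\in\Final)$\label{l:end}
\Statex
\Procedure{Visit}{$\alpha,p$}
\Loop
  \State \textsc{Settle}$((\alpha,p))$
  \State $t\gets\yield$\label{l:yield}
  \State \textbf{if} $t$ is $\rangle$ or $\mathsf{end}$ \textbf{then return} $p$
         \textbf{else} let $t=a\langle$
  \For{$\beta\in D$}
    \State $N_\beta\gets$ list of all $k\in K$ with $B[k]\neq\emptyset$ and
           $\down((\alpha,p)\with k)=\beta$
  \EndFor
  \State $B\gets\{\,\beta\mapsto\bjoin(B[k]:k\in N_\beta)\,\}_{\beta\in D}
         \ \cup\ \{\,\iota(\check a)\mapsto\{x\}\,\}$\label{l:open}
  \State $p'\gets{}$\textsc{Visit}$(\down(\alpha,p),\iota(a))$
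  \State $C[k]\gets\emptyset$ for all $k\in K$
  \For{$\beta\in D$ with $B[\beta]\neq\emptyset$}
    \State $(C[k]:k\in N_\beta)\gets\bsplit(B[\beta],|N_\beta|)$\label{l:split}
  \EndFor
  \State $B\gets\{\,\beta\mapsto C[\beta]\,\}_{\beta\in D}\ \cup{}$\label{l:close}
  \Statex \hspace{6em}$\{\,r\mapsto\bjoin(C[q]:q*p'=r;\ \ B[q]:p*q=r)\,\}_{r\in Q}$
  \State $p\gets p*p'$\label{l:state}
\EndLoop
\EndProcedure
\Statex
\Procedure{Settle}{$\tau$}
  \State $Z\gets\bjoin(B[k]:\out(\tau\with k)=\{\top\})$
  \State $B[k]\gets\emptyset$ for all $k$ with $\out(\tau\with k)\neq\{\bot,\top\}$
  \State print the elements of $Z$ \Comment{enumeration phase}
\EndProcedure
\end{algorithmic}
\end{algorithm}

By \emph{time $w$} we mean the moment when the prefix $w$ has been read and
line~\ref{l:yield} is about to be executed. Let $B_w$ be the table at that time.
The third item below is the heart of the proof: a call may erase a bag of outer
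nodes, but otherwise it hands that bag back exactly as it received it.

\begin{lemma}\label{lem:inv}
For every prefix $w$ of the input, the following hold at time $w$.
\begin{itemize}
\item[(i)] In the running call of \textsc{Visit}, $(\alpha,p)=\type(w)$.
\item[(ii)] Each $B_w[k]$ represents $\{v\in\Cands(w)\mid\key_w(v)=k\}$. The
nodes printed so far are the definite answers for $w$, each printed once.
\item[(iii)] For each $\beta\in D$, the bag $B_w[\beta]$ is either $\emptyset$
or the bag that $B[\beta]$ held when the running call began.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the length of the prefix. At time $\varepsilon$ the table is
empty and all three items are clear. Suppose that they hold up to time $u$, and
that the tag $t$ is read next. Let $V$ consist of $\Cands(u)$ and, if $t$ is an
opening tag, the new node. For (i) and (ii) it suffices to show the following.
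\begin{quote}
$(\dagger)$ The next call of \textsc{Settle} has argument $\type(ut)$, and when
it starts, each $B[k]$ represents $\{v\in V\mid\key_{ut}(v)=k\}$.
\end{quote}
Indeed, the nodes of $ut$ outside $V$ were already definite for $u$.
By~\eqref{eq:key}, \textsc{Settle} then prints exactly the definite answers in
$V$ and keeps exactly the candidates.

\emph{Opening tag.} By~\eqref{eq:open} the new call of \textsc{Visit} receives
$\type(ut)$, and by Lemma~\ref{lem:keys}(a) line~\ref{l:open} files each node of
$V$ under its new key. This is $(\dagger)$. Item (iii) holds because the new
call has only run \textsc{Settle}, which changes entries only by emptying them.

\emph{Closing tag.} Write $u=w\,a\langle\,z$ with $z$ well-nested. The running
call returns the state $p'$ in $\type(u)$. Its caller resumes with
$(\alpha,p)=\type(w)$ and with the lists $N_\beta$ that it computed from $B_w$.
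By (iii) at time $u$, for each $\beta\in D$,
\[
B_u[\beta]=\emptyset
\qquad\text{or}\qquad
B_u[\beta]=\bjoin(B_w[k]:k\in N_\beta),
\]
and the arguments of this $\bjoin$ are nonempty by the choice of $N_\beta$.
Hence every $\bsplit$ in line~\ref{l:split} is legal, and afterwards
\begin{equation}\label{eq:restore}
C[k]=\emptyset\quad\text{or}\quad C[k]=B_w[k]\qquad\text{for each }k\in K.
\end{equation}
The lists $N_\beta$ are disjoint, so $C$ contains exactly the nodes of the bags
$B_u[\beta]$, that is, the outer candidates of $u$. By \eqref{eq:restore} and
(ii) at time $w$, each of them is filed in $C$ under its key in $w$. The inner
candidates of $u$ are still filed in the entries $B[q]$, $q\in Q$, under their
keys in $u$. By Lemma~\ref{lem:keys}(b), line~\ref{l:close} files all these
nodes under their keys in $ut$. By~\eqref{eq:close}, line~\ref{l:state} makes
$(\alpha,p)$ equal to $\type(ut)$. This is $(\dagger)$. Finally,
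\eqref{eq:restore} shows that $B_{ut}[\beta]$ is $\emptyset$ or $B_w[\beta]$ for
each $\beta\in D$. The same call is running at times $w$ and $ut$, so (iii) at
time $ut$ follows from (iii) at time $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} By Lemma~\ref{lem:inv}(ii), after each prefix the algorithm
has printed exactly the definite answers and stores exactly the candidates, so
it is earliest. When $\mathsf{end}$ arrives, the prefix is $w=\enc(F)$ and the
outermost call returns. Every node $v$ is now inner, and its key is the state to
which $w^v$ leads. That state is final iff $v$ is an answer, so line~\ref{l:end}
prints exactly the remaining answers.

\emph{Time.} We charge the computation of $\mathcal A$, $\alpha_\varepsilon$,
and $\down$, and the other steps before time $\varepsilon$, to the first update
phase. Apart from this, an update phase enters or leaves \textsc{Visit} once and
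makes $O(|K|^2)$ table accesses and $O(|K|)$ calls to $\bjoin$ and $\bsplit$,
each on $O(|K|)$ bags. Its worst-case cost is thus bounded by a computable
function of $\varphi$. An enumeration phase prints a single bag, so its delay is
an absolute constant.

\emph{Space.} At time $w$ the bags of $B$ partition $\Cands(w)$, so they reach
$O(|\Cands(w)|+|K|)$ registers. The call stack has $\dep(w)+1$ frames of
\textsc{Visit}, and none of them refers to a bag. The size of a frame and the
size of the precomputed tables are bounded by a computable function of
$\varphi$.
\end{proof}

\section{Data structure implementation}\label{sec:ds}

We still owe the proof of Lemma~\ref{lem:bags}.

\subsection{Intuition}

Concatenating two lists forgets where the first one ended. Placing two trees
under a new root remembers this, but if elements sit only at the leaves, the
first one may be far from the root. We therefore keep one element of each bag
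outside its tree. A union then has two spare elements: one labels the new root,
and the other remains spare.

\subsection{Formal definition}

A \emph{cell tree} is either $\nil$ or a pointer to a cell $[v,S,T]$ of three
registers, holding a node $v$ and two cell trees $S$ and $T$. Cells are never
modified. A nonempty bag is a pair $(u,S)$ of a node and a cell tree. Its
elements are $u$ and the nodes stored in $S$, all of which are distinct. The
singleton $\{v\}$ is $(v,\nil)$, and $\emptyset$ is a reserved value. For
disjoint nonempty bags we put
\[
(u,S)\oplus(v,T)=(u,[v,S,T]).
\]
The operation $\bjoin$ skips its empty arguments and combines the others with
$\oplus$ from left to right; it returns $\emptyset$ if there are none. We let
$\bsplit(Z,1)$ return $Z$. For $m>1$, we let $\bsplit((u,[v,S,T]),m)$ return
$\bsplit((u,S),m-1)$ followed by $(v,T)$.

\subsection{Proof of correctness}

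\begin{proof}[Proof of Lemma~\ref{lem:bags}]
The operation $\oplus$ allocates one cell, and its result has exactly the
elements of its two arguments. Each step of $\bsplit$ reads one cell and
recovers both arguments of the last $\oplus$. The claims about $\bjoin$ and
$\bsplit$ follow by induction on $m$. A bag with $n\geq1$ elements consists of
one pair and $n-1$ cells, and nothing else is reachable from it.

To print $(u,S)$, print $u$ and push $S$ on an empty work stack, unless
$S=\nil$. While the stack is nonempty, pop a cell, print its node, and push
those of its two subtrees that are not $\nil$. Every cell is visited once, and
every iteration takes constant time and prints an element.
\end{proof}

\section{Related work}\label{sec:related}

Gauwin, Niehren, and Tison~\cite{GNT09} gave an earliest algorithm for
deterministic nested word automata, based on passing sets of safe states down
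the stack. Al~Serhali and Niehren~\cite{AN23} gave one for deterministic
stepwise hedge automata. In both, the bound on the time per tag grows with the
number of candidates. Section~\ref{sec:boolean} is a version of this known
technique, and our forecasts play the role of the \emph{above} functions
of~\cite{GMMP26}.

Mu\~noz and Riveros~\cite{MR22} enumerate the answers to MSO queries over nested
streams with constant update time, but without the earliest guarantee. They
already use tables of immutable sets that support constant-time union. Our
$\oplus$ and its inverse are, up to mirroring, the operations
\textsc{Pennant-Union} and \textsc{Pennant-Split} of Leiserson and
Schardl~\cite{LS10}, who apply them to complete trees of equal size; we also
borrow the word ``bag'' from them. Undoing unions in reverse order is familiar
from set union with backtracking~\cite{MU86}.

The closest work is that of Gienieczko, Mu\~noz, Murlak, and
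Paperman~\cite{GMMP26}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. From it we take the grouping of candidates
by a finite summary, the distinction between marks inside and outside the
current subtree, and the idea of reverting merges at closing tags. The proofs
differ in where the information needed to revert a merge is kept. In theirs it
is kept in logs, which outlive the candidates they mention and must be
invalidated. In ours it is kept in the merged bag and disappears with it. What
stays on the stack is the list $N_\beta$, which is never consulted if the bag is
gone.

\section{Conclusions}\label{sec:concl}

Earliest answering of unary MSO queries needs only a stack over a finite
alphabet and a fixed number of sets with a reversible union. We have not tried
to improve the dependence on the query: our table has $|Q|+4^{|Q|}$ entries. It
would be interesting to know whether the update time can be made polynomial in
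the size of a deterministic stepwise automaton while remaining independent of
the number of candidates.

\end{document}
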